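# The complete bifurcation diagram of the one-dimensional Liouville and Hénon problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $l>0$ and $\lambda>0$ we determine the number of solutions of $u''+\lambda|x|^le^u=0$, $u(\pm1)=0$, and their Morse indices. There is exactly one symmetry-breaking point, and the non-even solutions form a single pair of curves with no turning points and no secondary bifurcations. We obtain the same classification for the nonlinearity $(1+u)^p$, with a sharp threshold $l_*(p)$ for symmetry breaking. The one-dimensional Hénon problem has exactly one positive solution for $l\le l_*(p)$ and exactly three for $l>l_*(p)$. The main step is a proof that every non-even solution is nondegenerate.

## 1. Introduction

Let $l>0$, $\lambda>0$ and $p>1$. We study positive solutions on $(-1,1)$ of

$$u''+\lambda|x|^le^u=0,\qquad u(\pm1)=0,\tag{1}$$

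$$u''+\lambda|x|^l(1+u)^p=0,\qquad u(\pm1)=0,\tag{2}$$

$$u''+|x|^lu^p=0,\qquad u(\pm1)=0.\tag{3}$$

The Morse index of a solution is the number of negative eigenvalues of the linearized Dirichlet problem. The solution is degenerate if $0$ is an eigenvalue.

### Known results

The even solutions are well understood. For (1) and for (2) there is $\lambda_*>0$ such that there are two, one or no even solutions according as $\lambda<\lambda_*$, $\lambda=\lambda_*$ or $\lambda>\lambda_*$ (Jacobsen–Schmitt [JS], Korman [K], Tanaka [T2]). They form a curve parametrized by $\alpha=\|u\|_\infty$.

Tanaka [T2, Theorem 1.1] proved that for (1) there are $\alpha_1\le\alpha_2\le\alpha_3$ with the following properties. The second eigenvalue of the even solution is positive for $\alpha<\alpha_1$, zero at each $\alpha_j$, and negative for $\alpha>\alpha_3$. Non-even solutions bifurcate at $\alpha_2$, and at least one pair of them exists for $\lambda<\lambda(\alpha_3)$. He conjectured that $\alpha_1=\alpha_2=\alpha_3$, and he proved the same theorem for (2) when $(p-1)l>4$.

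For (3), Tanaka [T1] proved that there are at least three solutions if $(p-1)l\ge4$, and only one if $l$ and $p-1$ are small. Sim and Tanaka [ST] obtained an unbounded continuum emanating from a symmetry-breaking point. Korman [K, Section 6] noted that the exact multiplicity is unknown, and proved that it is three under a hypothesis to be checked numerically for given $l,p$. Recently Du [D] enlarged the explicit uniqueness region (numerically it lies within $p<1.67$) and pointed out that these estimates do not locate the transition between uniqueness and multiplicity.

To my knowledge, no unconditional upper bound on the number of non-even solutions was known for any of these problems in the symmetry-breaking range.

### New results

**Theorem 1.** For every $l>0$ there is $\lambda_1\in(0,\lambda_*)$ such that the total number of solutions of (1) is exactly as follows.

| $0<\lambda<\lambda_1$ | $\lambda_1\le\lambda<\lambda_*$ | $\lambda=\lambda_*$ | $\lambda>\lambda_*$ |
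|:-:|:-:|:-:|:-:|
| 4 | 2 | 1 | 0 |

Moreover:

(a) For $\lambda<\lambda_*$, the even solution of smaller norm is nondegenerate and has index $0$. The larger one has index $1$ for $\lambda_1\le\lambda<\lambda_*$ and index $2$ for $\lambda<\lambda_1$. It is degenerate only at $\lambda_1$.

(b) Non-even solutions exist if and only if $\lambda<\lambda_1$. There are then exactly two, $u_\lambda(x)$ and $u_\lambda(-x)$, and $u_\lambda(x)>u_\lambda(-x)$ on $(0,1)$. Both are nondegenerate and have index $1$.

(c) The curve $\lambda\mapsto u_\lambda$ is $C^1$ on $(0,\lambda_1)$. It tends to the larger even solution as $\lambda\uparrow\lambda_1$, and $\|u_\lambda\|_\infty\to\infty$ as $\lambda\downarrow0$.

**Theorem 2.** For every $p>1$ there is exactly one $l=l_*(p)>0$ for which the positive even solution of (3) is degenerate. It satisfies

$$\frac2{p-1}<l_*(p)<\frac4{p-1}.$$

(a) If $0<l\le l_*(p)$, then all positive solutions of (2) are even, for every $\lambda$, and (3) has exactly one positive solution.

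(b) If $l>l_*(p)$, then all conclusions of Theorem 1 hold for (2). Problem (3) has exactly three positive solutions, all nondegenerate: an even one of index $2$ and two non-even ones of index $1$.

Theorem 1(a) proves Tanaka's conjecture. This part follows quickly from scaling (Section 2). The main work is the nondegeneracy theorem in Section 3. We count the solutions in Section 4 and study the threshold in Section 5.

The parametrization of even solutions and the function $\psi$ below come from [K]. The test function $T_1$ in Section 5 comes from [T1]. The two identities in Step 4 of Section 3 are generalized Pohozaev identities, in the spirit of [SW]. Besides standard ODE and Sturm–Liouville theory, we use only Prékopa's theorem [P] that marginals of log-concave functions are log-concave.

## 2. Setting and even solutions

Put $h(x)=|x|^l$. We treat all three problems as

$$v''+hf(v)=0,\qquad v(\pm1)=\sigma\in I,\tag{4}$$

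in one of two cases:

- **(E)** $f(v)=e^v$, $I=\mathbb R$, $V(v)=1$, $\nu=0$.
- **(P)** $f(v)=\max(v,0)^p$, $I=[0,\infty)$, $V(v)=v/p$, $\nu=1/p$.

Problem (1) is (E) with $v=u+\sigma$ and $\sigma=\log\lambda$. Problem (2) is (P) with $v=\sigma(1+u)$ and $\sigma=\lambda^{1/(p-1)}$. Problem (3) is (P) with $\sigma=0$. In each case the linearized operator is

$$L=\frac{d^2}{dx^2}+hf'(v).$$

Solutions are concave. Apart from the *trivial* solution $v\equiv0$ in (P), they satisfy $v>\sigma$ on $(-1,1)$.

In both cases $Vf'=f$, $dV/dv=\nu$, and $F=Vf/(1+\nu)$ is a primitive of $f$. Put $\kappa=(l+2)/(1-\nu)$. The differential equation is invariant under the scalings

$$S_Rv(x)=v(Rx)+\kappa\log R\ \text{ in (E)},\qquad S_Rv(x)=R^{\kappa\nu}v(Rx)\ \text{ in (P)}.$$

**Lemma 3.** Let $v$ be a nontrivial solution of (4), and let $\psi=xv'+\kappa V(v)$. Then $L\psi=0$, $\psi(0)>0$, and $\psi$ has at most one zero in each of $[-1,0)$ and $(0,1]$. The index of $v$ is at most $2$.

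*Proof.* We have $L(xv')=-(l+2)hf(v)$ and $L(V(v))=(1-\nu)hf(v)$, so $L\psi=0$. Clearly $\psi(0)>0$. At a zero $x\in(0,1]$ of $\psi$ we have $v'(x)<0$, and hence $\psi'=(1+\kappa\nu)v'+xv''<0$. So there is at most one such zero, and the same holds in $[-1,0)$ by reflection. If the third eigenvalue were negative, Sturm comparison would give $\psi$ three zeros. ∎

Let $z_b$ solve the differential equation in (4) with $z_b(0)=1$ and $z_b'(0)=b$. Every nontrivial solution $v$ of (4) equals $S_Rz_b$ for a unique pair $(R,b)$, which depends continuously on $(v(0),v'(0))$. It is even if and only if $b=0$.

Let $R_0=\infty$ in (E), and let $R_0$ be the first positive zero of $z_0$ in (P). The nontrivial even solutions are the functions $S_Rz_0$ with finite $R\in(0,R_0]$. For (1) and (2), the norm $\alpha$ is an increasing function of $R$. The boundary value $\Gamma(R)=S_Rz_0(1)$ satisfies

$$\Gamma'(R)=R^{\kappa\nu-1}\psi_0(R),\qquad \psi_0=xz_0'+\kappa V(z_0).$$

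The function $\psi_0$ is negative near $R_0$, so by Lemma 3 it has exactly one zero $R_*\in(0,R_0)$. Thus $\Gamma$ increases on $(0,R_*)$ and decreases on $(R_*,R_0)$. At both ends it tends to $-\infty$ in (E) and to $0$ in (P).

Let $\chi$ solve $\chi''+hf'(z_0)\chi=0$ with $\chi(0)=0$ and $\chi'(0)=1$. The zeros of $\chi$ and $\psi_0$ interlace. Hence $\chi$ has at most one zero $R_1$ in $(0,R_0]$, and $R_1>R_*$.

**Lemma 4.** The solution $S_Rz_0$ has index $0$ for $R\le R_*$, index $1$ for $R_*<R\le R_1$, and index $2$ for $R>R_1$. It is degenerate exactly when $R=R_*$ or $R=R_1$. If $R_1$ does not exist, the index is $1$ for all $R>R_*$. In case (E), $R_1$ exists.

*Proof.* After rescaling, the linearization at $S_Rz_0$ is a positive multiple of the fixed operator $d^2/dx^2+hf'(z_0)$ on $(-R,R)$. Split the eigenvalue problem into its even and odd parts. By the oscillation theorem, the index is the total number of zeros of $\psi_0$ and $\chi$ in $(0,R)$. Degeneracy means $\psi_0(R)\chi(R)=0$.

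In case (E), suppose that $\chi>0$ on $(0,\infty)$. Then $\chi$ is concave there, so $\chi'\ge0$ and $\chi\le x$. The function $\chi he^{z_0}+\chi'z_0'$ vanishes at $0$ and has derivative $\chi h'e^{z_0}>0$. But it is at most $x^{l+1}e^{z_0}$, which tends to $0$ as $x\to\infty$. This is a contradiction. ∎

We will use the following elementary fact twice.

**Lemma 5.** Let $g$ be positive, bounded and log-concave on a bounded interval $(x',x'')$. Then $g(x)^{-1}\int_x^{x''}g$ is strictly decreasing and $g(x)^{-1}\int_{x'}^xg$ is strictly increasing.

*Proof.* The first function equals $\int_0^{x''-x}g(x+t)/g(x)\,dt$. The integrand is positive and nonincreasing in $x$, and the interval shrinks as $x$ grows. The second claim follows by reflection. ∎

## 3. Non-even solutions are nondegenerate

Let $v$ be a non-even solution of (4). After a reflection we may assume $a:=v'(0)>0$. On $[0,1]$ put

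$$v_1(x)=v(x),\qquad v_2(x)=v(-x),\qquad w=v_1-v_2,\qquad m=\tfrac12(v_1+v_2).$$

Write $f_i,F_i,V_i$ for $f(v_i),F(v_i),V(v_i)$, regarded as functions of $x$, and put

$$\rho_i=hf'(v_i),\qquad \psi_i=xv_i'+\kappa V_i,\qquad \bar V=V(m).$$

Thus $V_1=\bar V+\nu w/2$, $V_2=\bar V-\nu w/2$ and $\bar V'=\nu m'$. We have $w(0)=w(1)=0$, $w'(0)=2a$, and

$$w''+qw=0,\qquad q=h\int_0^1f'(v_2+tw)\,dt.$$

The zeros of $w$ are simple. Wherever $w\ne0$, the coefficient $q$ lies strictly between $\rho_1$ and $\rho_2$.

**Lemma 6.** $w>0$ on $(0,1)$.

*Proof.* Otherwise, let $x_1<x_2\le1$ be the first two positive zeros of $w$, so that $w'(x_2)>0$. We have $q<\rho_1$ on $(0,x_1)$ and $q<\rho_2$ on $(x_1,x_2)$. By Sturm comparison, both $\psi_1$ and $\psi_2$ vanish in $(0,x_2)$.

We use the Emden–Fowler variables $W_i(t)=S_{e^t}v_i(1)$ for $t\le\log x_2$. Both functions solve the same autonomous equation, namely

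$$W''-W'+\kappa+e^W=0\quad\text{or}\quad W''-(2\kappa\nu+1)W'+\kappa\nu(\kappa\nu+1)W+W^p=0.$$

Also $W_i'=e^{\kappa\nu t}\psi_i(e^t)$. By Lemma 3, each $W_i$ increases from the common limit at $t=-\infty$ to a maximum $M_i$, and then decreases to the common value $W_1(\log x_2)=W_2(\log x_2)$. So its orbit in the $(W,W')$-plane consists of an upper and a lower graph over the $W$-axis, joined at $(M_i,0)$.

For $t$ near $-\infty$, the quantity

$$W_i'-\kappa V(W_i)=e^{(\kappa\nu+1)t}v_i'(e^t)$$

is positive for $i=1$ and negative for $i=2$. So the two orbits are disjoint, by uniqueness, and the first upper graph starts above the second. This forces $M_1>M_2$. The first lower graph therefore lies below the second at $W=M_2$, and by disjointness it stays below down to the common final value.

Hence $\psi_1(x_2)<\psi_2(x_2)$. This says that $w'(x_2)<0$, a contradiction. ∎

Consequently $\rho_2<q<\rho_1$ on $(0,1)$, $w$ is concave, and $w'(1)<0$.

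**Theorem 7.** Every non-even solution of (4) is nondegenerate.

*Proof.* Suppose that $L\varphi=0$, $\varphi(\pm1)=0$ and $\varphi\not\equiv0$. On $[0,1]$ put

$$\varphi_1(x)=\varphi(x),\qquad\varphi_2(x)=\varphi(-x),\qquad \dot w=\varphi_1-\varphi_2,\qquad \dot m=\tfrac12(\varphi_1+\varphi_2).$$

A dot denotes the variation of a quantity in the direction $\varphi$.

**Step 1. Signs.** Since $\rho_2<q$, $\varphi_2(1)=0$ and $w>0$ on $(0,1)$, Sturm comparison shows that $\varphi_2$ has no zero in $[0,1)$. Normalize $\varphi(0)=-1$. Then $\varphi_2<0$ on $[0,1)$ and $\varphi_2'(1)>0$.

Since $q<\rho_1$, both $\varphi_1$ and $\psi_1$ vanish in $(0,1)$. By Lemma 3 and Sturm separation, $\psi_1(1)<0$ and $\varphi_1$ has exactly one zero $x_*$ in $(0,1)$. So $\varphi_1>0$ on $(x_*,1)$ and $\varphi_1'(1)<0$.

The Wronskian of $\psi$ and $\varphi$ is constant on $[-1,1]$, which gives $\psi_1(1)\varphi_1'(1)=-\psi_2(1)\varphi_2'(1)$. Also $\psi_1(1)-\psi_2(1)=w'(1)<0$. Hence $r=\varphi_1/|\varphi_2|$ satisfies

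$$r(1-)=-\frac{\varphi_1'(1)}{\varphi_2'(1)}=\frac{\psi_2(1)}{\psi_1(1)}<1.$$

Put $D=\rho_1-\rho_2$ and $\Pi=\varphi_1|\varphi_2|$. Integrating $(\varphi_1'\varphi_2-\varphi_1\varphi_2')'=D\Pi$ gives

$$(\log r)'=\frac1{\Pi}\int_x^1D\Pi>0\qquad\text{on }(x_*,1).\tag{5}$$

Thus $r<1$ on $[0,1)$, and

$$\dot m<0\ \text{ on }[0,1),\qquad \dot m'(1)>0.\tag{6}$$

**Step 2. The case $p\le2$.** On $(0,1)$ define the positive functions

$$N_1=\int_{v_2}^{v_1}(s-v_2)f''(s)\,ds,\qquad N_2=\int_{v_2}^{v_1}(v_1-s)f''(s)\,ds.$$

Then $hN_1=(\rho_1-q)w$ and $hN_2=(q-\rho_2)w$. Therefore $B=w\dot w'-w'\dot w$ satisfies

$$B'=-h(N_1\varphi_1+N_2\varphi_2),\qquad B(0)=B(1)=0.\tag{7}$$

In case (P) with $p\le2$, the function $f''$ is nonincreasing, so $N_1\le N_2$. Then (6) gives

$$N_1\varphi_1+N_2\varphi_2=2N_1\dot m+(N_2-N_1)\varphi_2<0,$$

which contradicts (7).

From now on we are in case (E), or in case (P) with $p>2$. So $f''=(1-\nu)f/V^2$ is increasing and log-concave, on $\mathbb R$ or on $(0,\infty)$ respectively.

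**Step 3. A Wronskian inequality.** Put $A=\bar V\dot m'-\bar V'\dot m$. We claim that

$$Q:=\sum_{i=1}^2(V_i\varphi_i'-V_i'\varphi_i)=2A+\frac\nu2B>0\qquad\text{on }(0,1).\tag{8}$$

We have $Q(0)=0$, $Q(1)=2V(\sigma)\dot m'(1)\ge0$, and

$$Q'=-(1-\nu)h(f_1\varphi_1+f_2\varphi_2).$$

Thus $Q>0$ on $(0,x_*]$. On $(x_*,1)$, the derivative $Q'$ has the sign of $-\Psi$, where

$$\Psi=\log r+\log(f_1/f_2).$$

We first show that $\Psi$ is unimodal. Let $\Omega=V_2v_1'-V_1v_2'$. Direct differentiation gives

$$\Big(\log\frac{f_1}{f_2}\Big)'=\frac{\Omega}{V_1V_2},\qquad \Big(\frac w{V_i}\Big)'=\frac{\Omega}{V_i^2},\qquad \Omega'=-DV_1V_2.\tag{9}$$

Since $\Omega(0)>0\ge\Omega(1)$, the function $\Omega$ has a unique zero $x_0\in(0,1]$. By (5), $\Psi'>0$ at all points of $(x_*,1)$ with $x\le x_0$. For $\max(x_*,x_0)<x<1$,

$$\frac{\Psi'}D=\frac1{D\Pi}\int_x^1D\Pi-\frac1{DV_1V_2}\int_{x_0}^xDV_1V_2.\tag{10}$$

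The functions $\varphi_1,|\varphi_2|,V_1,V_2$ are positive and concave on $(x_*,1)$. The function $D$ is log-concave on $(0,1)$. Indeed,

$$D=x^lH(v_2,w),\qquad H(s,t)=\int_0^tf''(s+\tau)\,d\tau.$$

Here $v_2$ and $w$ are concave, and $H$ is increasing in each variable and log-concave by Prékopa's theorem.

By Lemma 5, the right side of (10) is strictly decreasing. Hence there is $\hat x\in[\max(x_*,x_0),1]$ such that $\Psi$ is strictly increasing on $(x_*,\hat x)$ and strictly decreasing on $(\hat x,1)$.

Suppose that (8) fails. Then $Q$ attains its minimum over $[x_*,1]$ at an interior point $x_3$, with $Q(x_3)\le0$. We have $\Psi(x_3)=0$. Since $Q(x_*)>0$, we also have $\Psi>0$ somewhere in $(x_*,x_3)$. Therefore $x_3>\hat x\ge x_0$, and $\Psi<0$ on $(x_3,1)$. Since

$$\frac{N_1}{N_2}\le\frac{f''(v_1)}{f''(v_2)}\le\frac{f_1}{f_2},$$

it follows that $N_1\varphi_1+N_2\varphi_2<0$ on $(x_3,1)$. By (7), $B(x_3)<0$.

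Let $\theta_i$ be the logarithmic derivative of $|\varphi_i|/V_i$ at $x_3$. Since $\Omega(x_3)<0$,

$$\theta_1-\theta_2=(\log r)'-\frac{\nu\Omega}{V_1V_2}>0.$$

Now consider

$$\frac{\dot w}w=\frac{|\varphi_1|}{V_1}\cdot\frac{V_1}w+\frac{|\varphi_2|}{V_2}\cdot\frac{V_2}w .$$

At $x_3$ the left side has derivative $B/w^2<0$, while both factors $V_i/w$ have positive derivative by (9). So at least one $\theta_i$ is negative, and hence $\theta_2<0$.

At $x_3$ we also have $f_1\varphi_1=f_2|\varphi_2|$. Since $V=f/f'$ and $f'(v_1)>f'(v_2)$, this gives $V_1\varphi_1<V_2|\varphi_2|$. Therefore

$$Q(x_3)=V_1\varphi_1\theta_1-V_2|\varphi_2|\theta_2>(V_1\varphi_1-V_2|\varphi_2|)\,\theta_2>0.$$

This contradiction proves (8).

**Step 4. Two incompatible identities.** Define

$$y=\bar Vw=\int_{v_2}^{v_1}V,\qquad G=h(F_1-F_2),\qquad E=\tfrac12(v_1'^2-v_2'^2)+G,$$

and their variations

$$\dot y=V_1\varphi_1-V_2\varphi_2=\bar V\dot w+\nu w\dot m,\qquad \dot G=h(f_1\varphi_1-f_2\varphi_2),\qquad \dot E=v_1'\varphi_1'-v_2'\varphi_2'+\dot G.$$

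Direct differentiation shows that both triples satisfy the linear system

$$xE'=lG,\qquad y''=2\nu E-(1+3\nu)G,\qquad y(0)=E(0)=0.\tag{11}$$

Put

$$c=\frac{\dot y'(0)}{y'(0)}=\frac{\dot w'(0)}{w'(0)}-\frac{\nu}{V(v(0))},\qquad (Y,\mathcal G,\mathcal E)=(\dot y,\dot G,\dot E)-c\,(y,G,E).$$

This triple also satisfies (11), and $Y'(0)=Y(1)=0$.

As $x\downarrow0$, $G$ is asymptotic to a positive multiple of $x^{l+1}$, and

$$\frac{\dot G}G\to\frac{\dot w'(0)}{w'(0)}-\frac1{V(v(0))}<c.$$

So $\mathcal G\sim-\gamma x^{l+1}$ for some $\gamma>0$. By (11),

$$\mathcal E\sim-\frac{\gamma l}{l+1}x^{l+1},\qquad Y''\sim\gamma\Big(1+3\nu-\frac{2\nu l}{l+1}\Big)x^{l+1}.\tag{12}$$

In particular, $Y>0$ for small $x>0$. Let $\xi\in(0,1]$ be the first positive zero of $Y$, so that $Y'(\xi)\le0$. Put

$$J=\xi\mathcal E(\xi)+\kappa Y'(\xi).$$

We show that $J<0$ and that $J>0$.

*Proof that $J<0$.* Let $\beta=l/(1+3\nu)$ and $\varepsilon=2\nu\beta<l$. By (11), $x\mathcal E'-\varepsilon\mathcal E=-\beta Y''$. Hence

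$$\Big(x^{-\varepsilon}\mathcal E+\beta x^{-\varepsilon-1}Y'+\beta(\varepsilon+1)x^{-\varepsilon-2}Y\Big)'=-\beta(\varepsilon+1)(\varepsilon+2)x^{-\varepsilon-3}Y.$$

By (12), the expression in parentheses tends to $0$ as $x\downarrow0$. Integrating over $(0,\xi)$ gives $\xi\mathcal E(\xi)+\beta Y'(\xi)<0$. Since $\kappa>\beta$ and $Y'(\xi)\le0$, we get $J<0$.

*Proof that $J>0$.* By (11) and $\kappa(1-\nu)=l+2$,

$$(x\mathcal E+\kappa Y')'=(1+2\kappa\nu)(\mathcal E-2\mathcal G).$$

The differential equations for $v_i$ and $\varphi_i$ give

$$\dot E-2\dot G=(m'\dot w+w'\dot m)',\qquad E-2G=(m'w)'+hK,$$

where

$$K=\tfrac12w(f_1+f_2)-(F_1-F_2)=\tfrac12\int_{v_2}^{v_1}(s-v_2)(v_1-s)f''(s)\,ds.$$

Note that $0<K\le wN_2/2$ on $(0,1)$. Since $w'(0)\dot m(0)=-2a$, integration gives

$$\frac J{1+2\kappa\nu}=2a+\big[m'(\dot w-cw)+w'\dot m\big](\xi)-c\int_0^\xi hK.\tag{13}$$

On $(0,\xi)$ we have $Y=\bar V(\dot w-cw)+\nu w\dot m>0$. By (6), this implies $cw<\dot w<2|\varphi_2|$. So $cK<N_2|\varphi_2|$ on $(0,\xi)$, whatever the sign of $c$. Since $hN_2|\varphi_2|=(\varphi_2w'-\varphi_2'w)'$, we obtain

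$$c\int_0^\xi hK<2a+(\varphi_2w'-\varphi_2'w)(\xi).$$

Insert this in (13) and use $\varphi_2=\dot m-\dot w/2$. The result is

$$\frac J{1+2\kappa\nu}>\Big[m'(\dot w-cw)+w\dot m'-\frac B2\Big](\xi).\tag{14}$$

If $\xi=1$, the right side of (14) is zero, so $J>0$.

If $\xi<1$, then $Y(\xi)=0$ gives $\dot w-cw=-\nu w\dot m/\bar V$ at $\xi$. So the right side of (14) equals $wA/\bar V-B/2$. At $\xi$ we also have

$$0\ge\Big(\frac Yy\Big)'=\frac B{w^2}+\frac{\nu A}{\bar V^2}.\tag{15}$$

Combining (15) with (8) gives

$$0<2A+\frac\nu2B\le2A\Big(1-\frac{\nu^2w^2}{4\bar V^2}\Big)=\frac{2AV_1V_2}{\bar V^2}.$$

Hence $A(\xi)>0$, and then $B(\xi)\le0$ by (15). So again $J>0$.

This contradiction proves Theorem 7. ∎

## 4. Counting the non-even solutions

If $R_1$ exists, put $\sigma_1=\Gamma(R_1)$ and $v^*=S_{R_1}z_0$.

**Proposition 8.** If $R_1$ does not exist, then (4) has no non-even solution. If $R_1$ exists, then (4) has no non-even solution for $\sigma\ge\sigma_1$, and exactly two for every $\sigma\in I$ with $\sigma<\sigma_1$. These two have index $1$, depend on $\sigma$ in a $C^1$ way, and tend to $v^*$ as $\sigma\uparrow\sigma_1$.

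*Proof.* Let $\mathcal N\subset I\times C^1[-1,1]$ be the set of pairs $(\sigma,v)$ that solve (4) and have $v'(0)>0$. Let $n(\sigma)$ be the number of points of $\mathcal N$ over $\sigma$.

*Local structure.* Let $\mathcal T(s,\sigma)=v(1)-\sigma$, where $v$ solves the differential equation with $v(-1)=\sigma$ and $v'(-1)=s$. This is a $C^1$ function, and its zeros correspond to the solutions of (4). By the oscillation theorem, at a nondegenerate solution of index $j$ the derivative $\partial_s\mathcal T$ is nonzero and has sign $(-1)^j$. By Theorem 7 and the implicit function theorem, $\mathcal N$ is locally a $C^1$ graph over a relatively open subset of $I$.

*Compactness.* Let $v$ solve (4), and put $M=\max v-\sigma$. By concavity, $v\ge\sigma+M/4$ on $[-\frac12,\frac12]$. Multiplying the equation by $\cos(\pi x/2)$ and integrating gives

$$c_l\,f(\sigma+M/4)\le\pi M,$$

with a constant $c_l>0$ depending only on $l$. So there is no solution for large $\sigma$. For $\sigma$ in a compact subset of $I$, the solutions are bounded in $C^2$, and hence form a compact set in $C^1$.

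Suppose that a sequence in $\mathcal N$ converges to $(\sigma,v)\notin\mathcal N$. Then $v$ is even. The corresponding functions $w/w'(0)$ converge to a solution of the linearized equation at $v$ that vanishes at $0$ and $1$ and has slope $1$ at $0$. So $v$ is nontrivial, $R_1$ exists, and $(\sigma,v)=(\sigma_1,v^*)$.

It follows that $n$ is finite and locally constant on $I\setminus\{\sigma_1\}$, and that it vanishes for large $\sigma$. If $R_1$ does not exist, then $n\equiv0$. Otherwise $n=0$ on $(\sigma_1,\infty)$. Also $n(\sigma_1)=0$, because a point of $\mathcal N$ over $\sigma_1$ could be continued to $\sigma>\sigma_1$. If $R_1=R_0$, then $\sigma_1=0$ and the proof is complete.

*The bifurcation point.* Assume $R_1<R_0$. Put

$$\Phi(R,b)=\frac{z_b(R)-z_{-b}(R)}{2b},\qquad \Phi(R,0)=\chi(R).$$

For small $b$ and $R$ near $R_1$, the values of $z_{\pm b}$ on $[0,R]$ stay in the region where $f$ is smooth. So $\Phi$ is $C^1$ near $(R_1,0)$, and $\partial_R\Phi(R_1,0)=\chi'(R_1)\ne0$. Its zeros near this point therefore form a graph $R=R(b)$.

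Since $z_b(-x)=z_{-b}(x)$, the part of $\mathcal N$ near $(\sigma_1,v^*)$ is the single arc

$$b\mapsto\big(\sigma(b),\,S_{R(b)}z_b\big),\qquad 0<b<b_0,$$

where $\sigma(b)=S_{R(b)}z_b(1)\to\sigma_1$ as $b\downarrow0$. This parametrization is injective, and $\mathcal N$ is locally a graph over $I$. So $\sigma(b)$ is locally injective, and hence strictly monotone. We already know that $\sigma(b)<\sigma_1$.

Thus the arc has exactly one point over each $\sigma<\sigma_1$ close to $\sigma_1$. By compactness and $n(\sigma_1)=0$, there are no other points of $\mathcal N$ over such $\sigma$. Since $n$ is locally constant, $n=1$ on $I\cap(-\infty,\sigma_1)$.

*The index.* Fix $\sigma\in I$ with $\sigma<\sigma_1$. Problem (4) has exactly four solutions, counting the trivial one in case (P) when $\sigma=0$. All four are nondegenerate. The two even ones have indices $0$ and $2$, by Lemma 4; the trivial solution has index $0$. The signs of $\partial_s\mathcal T$ alternate at consecutive zeros, so both non-even solutions have odd index. By Lemma 3 this index is $1$. ∎

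**Proof of Theorem 1.** By Lemma 4, $R_1$ exists in case (E). Put $\lambda_*=e^{\Gamma(R_*)}$ and $\lambda_1=e^{\Gamma(R_1)}$. The description of $\Gamma$, Lemmas 4 and 6, Theorem 7 and Proposition 8 give every assertion except the blow-up. Since $u_\lambda$ has a negative eigenvalue, $\lambda e^{\|u_\lambda\|_\infty}>\pi^2/4$. So $\|u_\lambda\|_\infty\to\infty$ as $\lambda\downarrow0$. ∎

## 5. The threshold for power nonlinearities

Fix $p>1$. Let $U=S_{R_0}z_0$ be the unique positive even solution of (3), and put $\rho=phU^{p-1}$ and $L=d^2/dx^2+\rho$. Let $\mu(l)$ be the lowest Dirichlet eigenvalue of $-L$ on $(0,1)$. By the oscillation theorem,

$$\mu>0\iff R_1\text{ does not exist},\qquad \mu=0\iff R_1=R_0,\qquad \mu<0\iff R_1<R_0.\tag{16}$$

**Proposition 9.** The function $\mu$ has a unique zero $l_*(p)$ in $(0,\infty)$. It is positive before this zero and negative after it, and $2<(p-1)\,l_*(p)<4$.

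*Proof.* The zero $R_0$ of $z_0$ is simple. So by standard dependence on parameters, $l\mapsto U\in C^1[0,1]$ is continuous for $l\ge0$ and $C^1$ for $l>0$. The same holds for the positive function $U/(1-x)\in C[0,1]$, hence for $\rho\in L^1(0,1)$, and hence for $\mu$.

**Existence of a zero.** For $l=0$, the function $-U'$ solves $L(-U')=0$, vanishes at $0$, and is positive on $(0,1]$. So $\mu(0)>0$.

For $l>0$ put $s=(1-x)/x$ and

$$T_1=xU-(1-x)^2U',\qquad T_2=-(1-x)U'.$$

Both functions vanish at $0$ and $1$, are positive in between, and have integrable second derivatives. A computation gives

$$LT_1=xhU^p\,(p-1-4s+ls^2),\qquad LT_2=xhU^p\,(1+s)(ls-2).\tag{17}$$

If $(p-1)l\ge4$, then $\int_0^1T_1LT_1>0$, and so $\mu(l)<0$. Thus $\mu$ has a zero, and every zero satisfies $(p-1)l<4$.

For the rest of the proof, let $\mu(l)=0$ and let $\eta>0$ be a corresponding eigenfunction.

**Uniqueness.** It suffices to show that $\mu'(l)<0$ at every such $l$. The function $U_l=\partial U/\partial l$ satisfies

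$$LU_l=-hU^p\log x,\qquad U_l'(0)=U_l(1)=0.$$

Also $LU=(p-1)hU^p$. Put $Z=U\log x+(p-1)U_l$. Then

$$\frac{\partial\rho}{\partial l}=phU^{p-2}Z,\qquad LZ=\frac{2U'}x-\frac U{x^2}<0,\qquad \int_0^1hU^pZ=0.$$

The last identity follows from Green's formula for $U$ and $U_l$.

We have $Z(0+)=-\infty$ and $Z(1)=0$. Suppose the set $\{Z<0\}$ had a component $(x',x'')$ with $x'>0$. Then

$$\int_{x'}^{x''}(Z'^2-\rho Z^2)=-\int_{x'}^{x''}Z\,LZ<0,$$

contrary to $\mu=0$. So $\{Z<0\}=(0,\bar x)$ for some $\bar x$, and $\bar x<1$ by the integral identity.

The ratio $\eta/U$ is strictly increasing, because $\eta'U-\eta U'=(p-1)\int_x^1hU^p\eta>0$. Therefore

$$-\mu'(l)\int_0^1\eta^2=\int_0^1\frac{\partial\rho}{\partial l}\eta^2=p\int_0^1hU^pZ\left(\frac{\eta^2}{U^2}-\frac{\eta(\bar x)^2}{U(\bar x)^2}\right)>0.$$

**The lower bound.** Let $\langle\cdot\rangle$ denote the mean with respect to the probability density on $(0,1)$ proportional to $xhU^p\eta$. From $\int_0^1\eta\,LT_j=0$ for $j=1,2$ and (17),

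$$\langle s\rangle=\frac{p+1}{l+2},\qquad l\langle s^2\rangle=\frac{4(p+1)}{l+2}-(p-1).\tag{18}$$

Let $\langle\cdot\rangle_0$ denote the mean with respect to the beta density proportional to $x^{l+2}(1-x)^p$. Then

$$\langle s\rangle_0=\frac{p+1}{l+2},\qquad \langle s^2\rangle_0=\frac{(p+1)(p+2)}{(l+1)(l+2)}.\tag{19}$$

The ratio of the first density to the second is a constant multiple of $\Theta=\big(U/(1-x)\big)^p\,\eta/x$. Put $g_1=(1-x)hU^p$ and $g_2=xhU^{p-1}\eta$. We have

$$(1-x)U'+U=\int_x^1g_1,\qquad x\eta'-\eta=-p\int_0^xg_2,$$

and so

$$\frac{(\log\Theta)'}{\rho}=\frac1{g_1}\int_x^1g_1-\frac1{g_2}\int_0^xg_2.$$

Since $U$ and $\eta$ are concave, $g_1$ and $g_2$ are log-concave. By Lemma 5 the right side is strictly decreasing, so $\Theta$ is strictly unimodal.

Let $d$ be the first density minus the second. It is not identically zero, and $\int d=\int s\,d=0$. Since $s$ is strictly monotone, $d$ changes sign at least twice. By unimodality, its sign pattern is $-,+,-$, with changes at two points $x'<x''$. Hence

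$$\langle s^2\rangle-\langle s^2\rangle_0=\int_0^1\big(s(x)-s(x')\big)\big(s(x)-s(x'')\big)\,d(x)\,dx<0.$$

By (18) and (19),

$$0<l(l+1)(l+2)\big(\langle s^2\rangle_0-\langle s^2\rangle\big)=(l+p+3)\big((p-1)l-2\big).$$

So $(p-1)l>2$. ∎

**Proof of Theorem 2.** By Lemma 4, (16) and Proposition 9, $U$ is degenerate exactly when $l=l_*(p)$.

If $l\le l_*(p)$, then either $R_1$ does not exist or $\sigma_1=0$. By Proposition 8, problem (4) has no non-even solution for any $\sigma\ge0$. This proves (a).

If $l>l_*(p)$, then $R_1<R_0$ and $\sigma_1>0$. The proof of Theorem 1 applies to (2), with $\lambda_*=\Gamma(R_*)^{p-1}$ and $\lambda_1=\sigma_1^{p-1}$. The blow-up now follows from $\lambda p(1+\|u_\lambda\|_\infty)^{p-1}>\pi^2/4$. The assertions about (3) are the case $\sigma=0$ of Lemma 4, Theorem 7 and Proposition 8. This proves (b). ∎
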